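# High-Accuracy $\ell_{q,p}$ Multicommodity Flow by Rerouting One Random Commodity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ye proved that $\ell_{q,p}$-norm $k$-commodity flows can be computed to high accuracy in time almost linear in the number of edges. We give a short, elementary proof. The algorithm repeatedly picks a random commodity and improves it with one ordinary minimum-cost circulation. The analysis consists of two short convexity lemmas. The resulting running time is nearly linear in $k$, and it is polynomial rather than exponential in $1/(q-1)$.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with $n$ vertices, none isolated, and $m$ arbitrarily oriented edges. We are given edge weights $w_e>0$, routable demands $d_1,\dots,d_k\in\mathbb R^V$, and exponents $1<q\le 2\le p$. (Edges of weight zero can be contracted, and their flow filled in at the end.)

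A matrix $F\in\mathbb R^{E\times k}$ is *feasible* if its $j$-th column is a flow routing $d_j$, for every $j$. Write $F_e\in\mathbb R^k$ for the row of edge $e$. The problem is to find a feasible $F$ minimizing

$$
\mathcal E(F)=\sum_{e\in E}h(w_eF_e),\qquad\text{where}\quad h(f)=\Big(\sum_{j=1}^k|f_j|^q\Big)^p=\|f\|_q^{pq}.
$$

Let $\mathrm{OPT}$ be the minimum. As in [1], the input numbers are in fixed point, with at most $\beta\ge1$ bits on each side of the binary point. In the model of [1], $\beta$ is polylogarithmic in the input size. Throughout, $0<\varepsilon\le 1/2$.

### Previous results

**Theorem A (Chen and Ye [1, Theorem 1]).** *Suppose that $p$ and $\log(1/\varepsilon)$ are polylogarithmic and that $1/(q-1)=O(1)$. With high probability, a feasible $F$ with $\mathcal E(F)\le(1+\varepsilon)\mathrm{OPT}+\varepsilon$ can be computed in time*

$$
O\Big(p^2\big(\tfrac1{q-1}\big)^{\frac1{q-1}}\,m^{1+o(1)}\,k^2\log\tfrac1\varepsilon\Big).
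$$

Their proof extends the iterative refinement of Adil, Kyng, Peng and Sachdeva [5]. Its core is a two-sided estimate of the Bregman divergence of $h$ by separable functions. That estimate uses three imported scalar lemmas, a nested case analysis and a Hessian comparison. The resulting residual problems are passed to the convex flow solver of [3], which requires self-concordant barriers for the residual costs. The starting flow comes from Sherman's algorithm [6].

Chen, Graur and Sidford [2] reduced the factor $k^2$ to $k$, and also handled directed graphs and composite objectives. They retain the iterative refinement framework of [1] and add a procedure, modelled on Radzik's [7], that solves the residual problems approximately. These are the two proofs of Theorem A that I know.

### What is new

**Theorem 1.** *Let $1<q\le2\le p$ and $L=p\,(\beta+\log(mk))+\log(1/\varepsilon)$. There is a randomized algorithm that always returns a feasible $F$ and satisfies*

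$$\mathbb E\,[\mathcal E(F)]\le \mathrm{OPT}+\varepsilon .$$

*It solves $O\big(\frac{kpL}{q-1}\big)$ linear minimum-cost circulation problems, each with $O(mL)$ arcs and $O(L)$-bit integer data. Its total running time is $\frac{k}{q-1}\,m^{1+o(1)}L^{O(1)}$.*

**Theorem 1 implies Theorem A.** For a constant $C>0$, apply Theorem 1 with $\varepsilon n^{-C}$ in place of $\varepsilon$. Since $\mathcal E(F)-\mathrm{OPT}\ge0$, Markov's inequality gives $\mathcal E(F)\le\mathrm{OPT}+\varepsilon$ with probability at least $1-n^{-C}$. Under the hypotheses of Theorem A we have $L=\operatorname{polylog}(mk)$. The running time is therefore $m^{1+o(1)}k\operatorname{polylog}(2k)$, which is within the required bound. ∎

The main contribution is the proof. It compares values of the objective directly, through a new inequality (Lemma 2). It needs no Bregman divergence estimates, Hessian comparison, barriers, convex flow solver or special initialization. It uses no lemma from [1], [2] or [5].

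The proof also removes the exponential dependence on $1/(q-1)$, which Chen and Ye listed as an open problem. I know of no earlier bound that is polynomial in this parameter.

The only black box is minimum-cost flow with *linear* costs.

**Fact (van den Brand et al. [4, Theorem 1.1], derandomizing [3]).** *On a directed multigraph with $M$ arcs, whose demands, capacities and costs are integers of absolute value at most $2^\ell$, an exact minimum-cost flow can be computed deterministically in time $M^{1+o(1)}\ell^2$.* As usual, the flow may be taken to be integral.

**Credit for ideas.** Rerouting a random commodity is a classical step in low-accuracy algorithms [8, 9], and Chen and Ye suggested trying one commodity per iteration for the present problem. Averaging over the random choice is standard for coordinate descent [10]. Lemma 2 resembles Roughgarden's smoothness inequalities [11] in form. Lemma 3 combines piecewise-linear approximation [12] on a geometric grid (compare the appendix of [13]) with the idea, used in [5], of comparing against a scaled-down optimal step. I claim no priority for Lemma 3.

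**Notation.** The $j$-th unit vector of $\mathbb R^k$ is $\mathbf 1_j$. We will repeatedly use that a convex function $\phi$ with $\phi(0)=0$ satisfies

$$
\phi(\theta u)\le\theta\,\phi(u)\qquad(0\le\theta\le1).\tag{1}
$$

## 2. Moving one coordinate at a time

From now on, fix

$$t=\frac{q-1}{80p}.$$

By convexity, moving all coordinates a fraction $t$ of the way from $f$ to $g$ changes $h$ by at most $t\,[h(g)-h(f)]$. The next lemma says that the same bound holds if we move each coordinate *alone* and add up the $k$ changes. The point is that $t$ does not depend on $k$.

**Lemma 2.** *For all $f,g\in\mathbb R^k$,*

$$
\sum_{j=1}^k\Big[h\big(f+t(g_j-f_j)\mathbf 1_j\big)-h(f)\Big]\le t\,\big[h(g)-h(f)\big].
$$

*Proof.* Put

$$
a_j=|f_j|^q,\qquad b_j=|g_j|^q,\qquad r_j=|(1-t)f_j+tg_j|^q-a_j,
$$

and let $A=\sum_j a_j$ and $B=\sum_j b_j$. The function $\psi(r)=(A+r)^p-A^p$ is increasing and convex for $r\ge -A$, and $\psi(0)=0$. We must show that

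$$\sum_j\psi(r_j)\le t\,(B^p-A^p).$$

*Case 1: $B>5A$.* Convexity of $|\cdot|^q$ gives $r_j\le tb_j$. By (1),

$$\psi(r_j)\le\psi(tb_j)\le\frac{2tb_j}{B}\,\psi(B/2).$$

Summing, and using $A+B/2\le0.7B$ and $2\cdot0.7^p<1$, we get

$$
\sum_j\psi(r_j)\le 2t\,\big[(0.7B)^p-A^p\big]\le t\,(B^p-A^p).
$$

*Case 2: $B\le5A$.* If $A=0$, then $f=g=0$ and there is nothing to prove. Otherwise, by homogeneity, scale $f$ and $g$ so that $A=1/5$. Then $B\le1$, so every $f_j$ and $g_j$ lies in $[-1,1]$.

On this interval $|u|^q$ is $2$-Lipschitz. It is also $(q-1)$-strongly convex, because it is continuously differentiable and its second derivative at $u\neq0$ is $q(q-1)|u|^{q-2}\ge q-1$. Hence

$$
|r_j|\le2t\,|g_j-f_j|\qquad\text{and}\qquad r_j\le t(b_j-a_j)-\tfrac{q-1}{2}\,t(1-t)(g_j-f_j)^2 .
$$

Since $q-1=80pt$ and $1-t\ge\frac12$, the subtracted term is at least $20pt^2(g_j-f_j)^2\ge5pr_j^2$. Thus

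$$
r_j+5pr_j^2\le t\,(b_j-a_j).\tag{2}
$$

The number $z=5pr_j$ satisfies $|z|\le20pt\le1$, so $(1+5r_j)^p\le \exp(z)\le1+z+z^2$. Using $5A=1$ and then (2),

$$
\psi(r_j)=A^p\big[(1+5r_j)^p-1\big]\le pA^{p-1}\big(r_j+5pr_j^2\big)\le t\,pA^{p-1}(b_j-a_j).
$$

The right-hand sides sum to $t\,pA^{p-1}(B-A)$, which is at most $t\,(B^p-A^p)$ by convexity of $u^p$. ∎

Take $f$ from the current flow and $g$ from an optimal flow, and sum over the edges. The lemma then says that optimally rerouting a random commodity removes, in expectation, at least a $t/k$ fraction of the optimality gap. We next show that one linear minimum-cost circulation achieves half of this improvement, up to a negligible error.

## 3. One linear circulation gives half of the improvement

**Lemma 3.** *Let $\delta<1\le R$ be powers of two, and let $\Lambda\ge R$. For each edge $e$, let $c_e$ be a convex $\Lambda$-Lipschitz function on $[-R,R]$ with $c_e(0)=0$, and write $c(x)=\sum_e c_e(x_e)$. Suppose that each $c_e$ is known to within $\delta^2/4$ at the grid points*

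$$0,\ \pm\delta,\ \pm2\delta,\ \pm4\delta,\ \dots,\ \pm R .$$

*Then one minimum-cost circulation problem, with $O(m\log(R/\delta))$ arcs and $O(\log(\Lambda/\delta))$-bit integer data, yields a circulation $x\in(\delta\mathbb Z\cap[-R,R])^E$ such that*

$$
c(x)\le0\qquad\text{and}\qquad c(x)\le\tfrac12\,c(y)+2m\Lambda\delta\quad\text{for every circulation }y\in[-R,R]^E .
$$

*Proof.* Let $\hat c_e$ be the piecewise-linear interpolant of the exact values of $c_e$ on the grid. It is convex and $\Lambda$-Lipschitz, and $\hat c_e\ge c_e$. We claim that

$$
\hat c_e(u/2)\le\tfrac12\,c_e(u)+\Lambda\delta\qquad(|u|\le R).\tag{3}
$$

If $|u|<\delta$, this follows from the Lipschitz bounds. Otherwise some grid point $s$ lies between $u/2$ and $u$, and two applications of (1) give

$$
\hat c_e(u/2)\le\frac{u}{2s}\,\hat c_e(s)=\frac u{2s}\,c_e(s)\le\frac u{2s}\cdot\frac su\,c_e(u)=\tfrac12\,c_e(u).
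$$

Now use the standard network for piecewise-linear costs. Replace $e$ by one arc for each pair of consecutive grid points $s,s'$ with $|s|<|s'|$. This arc has capacity $|s'-s|$ and unit cost $(c_e(s')-c_e(s))/|s'-s|$. It points along $e$ if $s'>0$, and against $e$ otherwise. By convexity, a cheapest way to send a net amount $u$ through these arcs is to fill the pieces from $0$ to $u$ in order, and this costs $\hat c_e(u)$.

The given approximations determine each unit cost to within $\delta/2$. So we can replace each unit cost by a multiple of $\delta$ that exceeds it by an amount in $[0,2\delta]$. In units of $\delta$, all capacities and costs are now integers. Compute an integral minimum-cost circulation and return to the original units. Let $v$ be its cost and let $x$ be its net flow on the edges of $G$.

Since costs were rounded up and the zero circulation is allowed,

$$c(x)\le\sum_e\hat c_e(x_e)\le v\le0 .$$

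Routing $y/2$ by filling pieces in order, and then applying (3), gives

$$
v\le\sum_e\Big[\hat c_e(y_e/2)+2\delta\cdot\frac{|y_e|}2\Big]\le\tfrac12\,c(y)+m\Lambda\delta+mR\delta .
$$

As $R\le\Lambda$, the lemma follows. ∎

## 4. Proof of Theorem 1

**Parameters.** Let $U=2^\beta$, so that $1/U\le w_e\le U$ and every demand entry has absolute value at most $U$. Define:

- $R$, the least power of two with $R\ge m^2kU^3$;
- $\Lambda=2p\,(2kUR)^{2p}$;
- $\delta$, the greatest power of two with $\delta\le\varepsilon t/(8km\Lambda)$;
- $T=\big\lceil(2k/t)\ln(2R^{2p}/\varepsilon)\big\rceil$.

Then $\log\Lambda$ and $\log(1/\delta)$ are $O(L)$, and $T=O\big(\frac{kpL}{q-1}\big)$.

**Algorithm.** Let $F=F^{(0)}$ route every demand along an arbitrary spanning forest. Repeat the following $T$ times, and then return $F$.

1. Choose $j\in\{1,\dots,k\}$ uniformly at random.
2. Apply Lemma 3 to the functions $c_{j,e}(u)=h\big(w_e(F_e+u\mathbf 1_j)\big)-h(w_eF_e)$.
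3. Add the resulting circulation $x$ to column $j$ of $F$.

Each iteration preserves feasibility and changes $\mathcal E(F)$ by exactly $c_j(x)=\sum_e c_{j,e}(x_e)$.

**Lemma 3 applies.** The mixed norm $\mathcal E(F)^{1/(pq)}$ lies between the maximum and the sum of the numbers $w_e|F_{ej}|$. Each entry of $F^{(0)}$ is, up to sign, the total demand of a subtree, so it has absolute value at most $mU$. Therefore

$$\mathcal E(F^{(0)})\le(m^2kU^2)^{pq}\le R^{2p},$$

and every $F$ with $\mathcal E(F)\le\mathcal E(F^{(0)})$ has all its entries in $[-R,R]$. In particular, an optimum $F^*$ exists and has its entries in $[-R,R]$.

For such an $F$, each $c_{j,e}$ is convex and vanishes at $0$. For $|u|\le R$, the norm $\|w_e(F_e+u\mathbf 1_j)\|_q$ is at most $2kUR$ and is $U$-Lipschitz in $u$. So $c_{j,e}$ has Lipschitz constant at most $pq\,U(2kUR)^{pq-1}\le\Lambda$. Thus Lemma 3 applies. It gives $c_j(x)\le0$, so $\mathcal E(F)$ does not increase, and by induction the lemma applies in every iteration.

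**Convergence.** Fix the current $F$ and let $\Delta=\mathcal E(F)-\mathrm{OPT}$. Let $y^j$ be column $j$ of $t(F^*-F)$. It is a circulation with entries in $[-R,R]$. Apply Lemma 2 with $f=w_eF_e$ and $g=w_eF^*_e$, and sum over the edges:

$$
\sum_{j=1}^k c_j(y^j)\le t\,\big[\mathcal E(F^*)-\mathcal E(F)\big]=-t\Delta .
$$

By Lemma 3, the expected gap after the next iteration is at most

$$
\Delta+\frac1k\sum_{j=1}^k\Big[\tfrac12\,c_j(y^j)+2m\Lambda\delta\Big]\le\Big(1-\frac t{2k}\Big)\Delta+2m\Lambda\delta .\tag{4}
$$

Iterating (4) and summing the geometric series, the output satisfies

$$
\mathbb E\,[\mathcal E(F)]-\mathrm{OPT}\le\exp\Big(-\frac{tT}{2k}\Big)R^{2p}+\frac{4km\Lambda\delta}{t}\le\frac\varepsilon2+\frac\varepsilon2=\varepsilon .
$$

**Running time.** Every update is a multiple of $\delta$, so the entries of $F$ are stored exactly with $O(L)$ bits each. With $S_e=\sum_i|F_{ei}|^q$, we have

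$$
c_{j,e}(u)=w_e^{pq}\Big[\big(S_e-|F_{ej}|^q+|F_{ej}+u|^q\big)^p-S_e^p\Big].
$$

We store each $|F_{ei}|^q$ rounded to $O(L)$ bits, together with the exact sum of these rounded values on each edge. An iteration replaces one term per edge, so rounding errors do not accumulate.

All quantities in the formula are at most $2^{O(L)}$, and the $p$-th power is $2^{O(L)}$-Lipschitz on the relevant range. Hence $O(L)$ bits of precision give each grid value to within $\delta^2/4$, in time $L^{O(1)}$.

Initialization takes time $mkL^{O(1)}$. Each iteration computes $O(mL)$ grid values and solves one circulation problem with $O(mL)$ arcs and $O(L)$-bit data. By the Fact, an iteration takes time $m^{1+o(1)}L^{O(1)}$. Multiplying by $T$ and using $p\le L$ gives the stated bound. ∎

## 5. Remarks

**A deterministic version.** In each iteration, try all $k$ commodities and keep the one whose circulation problem has the least optimal value $v$. The proof of Lemma 3 bounds $v$ itself, and a minimum is at most an average. So (4) holds without taking expectations. This costs a factor of $k$ and gives a deterministic algorithm with running time $\frac{k^2}{q-1}\,m^{1+o(1)}L^{O(1)}$.

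**The step in Lemma 2 is optimal up to a constant.** Take $f=(1,1)$ and $g=(1+\eta,1-\eta)$, and let $\eta\to0$. Comparing the coefficients of $\eta^2$ shows that any $t>0$ for which the inequality holds satisfies

$$
t\le\frac{2(q-1)}{2(q-1)+(p-1)q}\le\frac{4(q-1)}p .
$$
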